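# The Minkowski content of first passage sets by a reflection principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aru, Lupu and Sepúlveda proved that the measure which the planar Gaussian free field puts on its first passage set is the Minkowski content of that set in the gauge $\frac12|\log r|^{1/2}r^2$. We give a short proof of the full theorem: almost sure convergence, with the exact constant, in finitely connected domains and with general boundary data. The proof conditions the sign of the mollified field on the set. It uses neither Gaussian multiplicative chaos nor a Tauberian argument.

## 1. Introduction

### The theorem

Let $D\subset\mathbb C$ be a bounded domain. For open $U\subset D$, let $G_U$ be the Dirichlet Green's function of $-\Delta$ in $U$, extended by zero. Let $\Phi$ be the Gaussian free field (GFF) with covariance $G_D$.

A *local set* [SS] is a random closed set $A\subset\overline D$, together with a random distribution $\Phi_A$ on $D$ that is harmonic in $D\setminus A$, such that given $\mathcal F=\sigma(A,\Phi_A)$ the field $\Phi-\Phi_A$ is centred Gaussian with covariance $G_{D\setminus A}$. We always include $\partial D$ in $A$. Let $h$ be the function equal to $\Phi_A$ on $D\setminus A$ and to $0$ on $A$. For $0<r<1$ and $f\in C_c(D)$, put
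$$
A_r=\{z\in D:\ d(z,A)\le r\},\qquad c_r=\tfrac12|\log r|^{1/2},\qquad M_r(f)=c_r\int_{A_r}f(z)\,dz .
$$

The first passage set $\mathbb A^u_{-a}$ of [ALS] is a local set. Informally, it consists of the points joined to $\partial D$ by a path on which $\Phi+u\ge -a$. The main theorem about it is the following.

**Theorem A** ([ALS, Theorem 5.1]). *Let $D$ be finitely connected, with no boundary component reduced to a point. Let $u$ be a bounded harmonic function with piecewise constant boundary values, let $A=\mathbb A^u_{-a}$, and let $\nu=\Phi_A-h$. Almost surely,*
$$
\lim_{r\to0}M_r(f)=\nu(f)\qquad\text{for every }f\in C_c(D).
$$
*In particular, $\nu$ is a measurable function of $A$.*

We prove it in the following form.

**Theorem B.** *The conclusions of Theorem A hold for every local set, in any bounded domain, that almost surely satisfies:*

- **(H1)** *$h$ is bounded.*
- **(H2)** *$\nu=\Phi_A-h$ is a nonnegative distribution, and hence a Radon measure on $D$.*
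- **(H3)** *The diameters of the connected components of $A$ are bounded away from zero.*

*The bounds in (H1) and (H3) may be random, with no integrability assumption.*

Theorem A is a special case. The boundary conditions in the definition of $\mathbb A^u_{-a}$ [ALS, Definition 4.1 (1), (3)] give, by the minimum principle,
$$
\min(-a,\inf u)\le h+u\le -a\quad\text{on }D\setminus A,
$$
which implies (H1). Condition (2) of that definition is (H2). Finally, $\mathbb A^u_{-a}$ is by construction the closure of the union of $\partial D$ and a family of curves, each starting on $\partial D$ or on what was drawn before. So each of its components contains one of the finitely many components of $\partial D$, which gives (H3).

This description of the set is all that we take from [ALS]. We do not reprove the existence and uniqueness of the set, which the statement of Theorem A presupposes.

### Previous work

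The proof in [ALS, Section 5] has four stages.

1. It uses the decomposition from [APS] of the multiplicative chaos $\mu_\gamma$ along the first passage set.
2. It differentiates $\mu_\gamma$ at $\gamma=0$.
3. It compares the regular part of $G_{D\setminus A}$ with $\log d(z,A)$. This expresses $\nu$ as the limit of a multiple of $\gamma|\log d(z,A)|\,d(z,A)^{\gamma^2/2}\,dz$.
4. It passes from these weights to indicator functions by a Tauberian argument based on polynomial approximation.

I know of no other proof of Theorem A in full, and later work such as [ALS′] quotes it. Two related results go in other directions. Lupu [L] obtains, in simply connected domains, an $L^2$ expansion to all orders for neighbourhoods defined by conformal radius. His proof uses approximation by two-valued sets and SLE theory. Jego, Lupu and Qian [JLQ] construct Minkowski contents of Brownian loop soup clusters, including subcritical ones, by loop soup methods.

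### What is new

The contribution is the proof, which uses none of the four stages above. It also does not need the law of the distance from a point to $A$, or any two-point estimate for $A$.

The model is the reflection principle. If a Brownian motion $B$ starts at $a>0$ and first hits $0$ at time $T$, then $\mathbb E[\operatorname{sgn}B_t]=\mathbb P(T>t)$. In the same spirit, for a mollification $\Phi_r$ of $\Phi$ we look at
$$
c_r\,\mathbb E[\operatorname{sgn}(\Phi_r(z)+b)\mid\mathcal F].
$$
It converges to $\Phi_A+b$, because only the affine part of the sign function survives. Taking $b$ very negative then gives the lower bound on $M_r$, and taking $b$ very positive gives the upper bound. Both bounds follow from pointwise monotonicity.

That the renormalised sign of the *discrete* GFF converges to the GFF was observed in [ALS′, Section 6]. Lemma 1 below is a mollified, shifted and conditioned version of this fact. We prove it by the classical truncation of a Hermite expansion, as in [T].

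## 2. Notation and standard facts

We use three textbook facts.

**(F1)** For open $U\subset D$,
$$
0\le G_U(x,y)\le G_D(x,y)\le\frac1{2\pi}\log\frac{\operatorname{diam}D}{|x-y|}\qquad(x,y\in D).
$$
In particular $G_D\in L^2(D\times D)$. On compact subsets of $D\times D$ we have $G_D(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+O(1)$.

**(F2)** Let $W$ be planar Brownian motion with generator $\Delta$, started at $x$. Then $G_U(x,\cdot)$ is its expected occupation density before it leaves $U$. With positive probability $p$, the path $W[0,r^2]$ contains a loop that separates the two boundary circles of $\{w:2r<|w-x|<3r\}$. By scaling and translation, $p$ does not depend on $x$ or $r$.

**(F3)** The normalised Hermite polynomials $H_0=1,\ H_1(x)=x,\ H_2,\dots$ form an orthonormal basis of $L^2$ of the standard Gaussian law. If $X,Y$ are jointly Gaussian standard variables with correlation $q$, then $\mathbb E[H_j(X)H_k(Y)]=\mathbf 1_{j=k}\,q^k$ [N, Section 1.1].

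**The mollified field.** Fix a smooth radial probability density $\rho$ supported in the unit disc. Put $\rho_r=r^{-2}\rho(\cdot/r)$ and $\Phi_r=\rho_r*\Phi$. Fix $f\in C_c(D)$, with support $K$. Throughout, $z\in K$ and $r<\frac12d(K,\partial D)$.

By (F1), $\Phi_r(z)$ is a centred Gaussian variable of variance $t_r(z)=\frac1{2\pi}|\log r|+O(1)$. Hence
$$
c_r\sqrt{\frac{2}{\pi t_r(z)}}\longrightarrow1\quad\text{as }r\to0,\text{ uniformly on }K. \tag{1}
$$
This is where the gauge and the constant $\frac12$ come from.

By the definition of a local set, given $\mathcal F$ the variable $\Phi_r(z)$ is Gaussian with mean and variance
$$
m_r(z)=\rho_r*(\nu+h)(z),\qquad v_r(z)=\iint\rho_r(x-z)\,G_{D\setminus A}(x,y)\,\rho_r(y-z)\,dx\,dy\ \le\ t_r(z).
$$

**The mean sign of a Gaussian.** For a standard Gaussian variable $N$, let
$$
S(x,v)=\mathbb E[\operatorname{sgn}(x+\sqrt v\,N)]=\sqrt{\frac2{\pi v}}\int_0^xe^{-y^2/(2v)}\,dy,
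$$
with $S(x,0)=\operatorname{sgn}x$. The function $S$ is odd and nondecreasing in $x$. Its absolute value is at most $1$ and is nonincreasing in $v$. By (1),
$$
c_r\,S(x,t_r(z))\longrightarrow x\quad\text{uniformly for }z\in K\text{ and }x\text{ in a bounded set}. \tag{2}
$$

The quantity we study is
$$
I_r(b):=\mathbb E\Big[c_r\int f\,\operatorname{sgn}(\Phi_r+b)\,dz\ \Big|\ \mathcal F\Big]=c_r\int f\,S(m_r+b,v_r)\,dz .
$$

## 3. Two lemmas

**Lemma 1.** *Fix $b\in\mathbb R$. Almost surely, along the sequence $r_n=e^{-n^2}$,*
$$
I_r(b)\longrightarrow\nu(f)+\int f\,(h+b)\,dz .
$$

*Proof.* Project $\operatorname{sgn}(\Phi_r(z)+b)$ orthogonally in $L^2(\mathbb P)$ onto the span of $1$ and $\Phi_r(z)$, and call the remainder $R_r(z)$. Omitting $z$ from the notation,
$$
\operatorname{sgn}(\Phi_r+b)=S(b,t_r)+\beta_r\Phi_r+R_r, \tag{3}
$$
where
$$
\beta_r=\frac{\mathbb E[\Phi_r\operatorname{sgn}(\Phi_r+b)]}{t_r}=\sqrt{\frac2{\pi t_r}}\;e^{-b^2/(2t_r)} .
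$$
The remainder has an expansion $R_r=\sum_{k\ge2}\alpha_kH_k(\Phi_r/\sqrt{t_r})$, and $\sum_k\alpha_k^2\le1$ because $|\operatorname{sgn}|\le1$.

Let $C_r=(\rho_r\otimes\rho_r)*G_D$ be the covariance function of $\Phi_r$, and let $q$ be the correlation of $\Phi_r(z)$ and $\Phi_r(w)$. By (F3) and Cauchy–Schwarz,
$$
\big|\mathbb E[R_r(z)R_r(w)]\big|=\Big|\sum_{k\ge2}\alpha_k(z)\alpha_k(w)q^k\Big|\le q^2=\frac{C_r(z,w)^2}{t_r(z)\,t_r(w)} .
$$
Convolution with a probability density does not increase the $L^2$ norm. So $Z_r=c_r\int fR_r\,dz$ satisfies
$$
\mathbb E[Z_r^2]\le\frac{c_r^2\,\|f\|_\infty^2\,\|G_D\|_{L^2}^2}{\min_K t_r^2}=O\Big(\frac1{|\log r|}\Big).
$$
This bound is summable along $r_n$. By Jensen's inequality, $\sum_n\mathbb E[Z_{r_n}\mid\mathcal F]^2$ has finite expectation. Hence $\mathbb E[Z_{r_n}\mid\mathcal F]\to0$ almost surely.

Now integrate (3) against $c_rf$ and condition on $\mathcal F$:
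$$
I_r(b)=\int f\,c_rS(b,t_r)\,dz+\int f\,c_r\beta_r\,m_r\,dz+\mathbb E[Z_r\mid\mathcal F].
$$
The first term tends to $b\int f\,dz$ by (2). In the second, $c_r\beta_r\to1$ uniformly by (1). Also $m_r$ is the mollification of the signed Radon measure $\nu+h\,dz$, so it is bounded in $L^1(K)$ and $\int fm_r\,dz\to\nu(f)+\int fh\,dz$. The lemma follows. ∎

**Lemma 2.** *Let $V=\|\rho\|_\infty/p$. If every component of $A$ has diameter greater than $6r$, then $v_r\le V$ on $K\cap A_r$.*

*Proof.* The statement is deterministic. Let $z\in K\cap A_r$, and let $B$ be the closed disc of centre $z$ and radius $r$. By (F2),
$$
\theta(x)=\int_BG_{D\setminus A}(x,y)\,dy
$$
is the expected time that $W$, started at $x$, spends in $B$ before leaving $D\setminus A$. Its supremum $\Theta$ is finite by (F1). The strong Markov property at the hitting time of $B$ gives $\Theta=\sup_B\theta$.

Let $x\in B$. Some component of $A$ comes within distance $2r$ of $x$. Since its diameter exceeds $6r$, it crosses the annulus in (F2), and so it meets any loop separating the two boundary circles. Thus $W$ hits $A$ by time $r^2$ with probability at least $p$. The Markov property at time $r^2$ gives
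$$
\theta(x)\le r^2+(1-p)\Theta .
$$
Therefore $\Theta\le r^2/p$, and $v_r(z)\le\|\rho_r\|_\infty\,\Theta\le V$. ∎

## 4. Proof of Theorem B

Suppose first that $f\ge0$. Work on the almost sure event where (H1)–(H3) hold and the conclusion of Lemma 1 holds for every integer $b$. Let $L=\sup|h|$, take an integer $b>L$, and put
$$
\kappa_b=S(b-L,V)>0 .
$$
Let $r$ be small enough for Lemma 2 to apply, as (H3) allows.

**Near $A$.** On $K\cap A_r$ we have $v_r\le V$. We also have $m_r\ge-L$, because $\nu\ge0$. Hence
$$
S(m_r-b,v_r)\le1,\qquad S(m_r+b,v_r)\ge\kappa_b .
$$

**Away from $A$.** On $K\setminus A_r$ we have $m_r=h$, by the mean value property. Since $h-b<0<h+b$ and $v_r\le t_r$,
$$
S(m_r-b,v_r)\le S(h-b,t_r),\qquad S(m_r+b,v_r)\ge S(h+b,t_r).
$$

**The two bounds.** Integrating these inequalities against $c_rf$ gives
$$
I_r(-b)\le M_r(f)+\int_{K\setminus A_r}f\,c_rS(h-b,t_r)\,dz, \tag{4}
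$$
$$
I_r(b)\ge\kappa_bM_r(f)+\int_{K\setminus A_r}f\,c_rS(h+b,t_r)\,dz. \tag{5}
$$

Let $r\to0$ along $r_n$. In (5), the left side converges and the integral is nonnegative. So $M_r(f)$ stays bounded, and therefore $\int_{A_r}f\,dz\to0$. By (2), the integrals in (4) and (5) then converge to $\int f(h-b)\,dz$ and $\int f(h+b)\,dz$ respectively. By Lemma 1 the same terms appear in the limits of the left sides. Cancelling them leaves
$$
\nu(f)\le\liminf_nM_{r_n}(f),\qquad \kappa_b\limsup_nM_{r_n}(f)\le\nu(f).
$$
Since $\kappa_b\to1$ as $b\to\infty$, we conclude that $M_{r_n}(f)\to\nu(f)$.

**All radii.** The sets $A_r$ increase with $r$, and $c_{r_n}=n/2$. So for $r_{n+1}\le r\le r_n$,
$$
\frac n{n+1}\,M_{r_{n+1}}(f)\le M_r(f)\le\frac{n+1}n\,M_{r_n}(f). \tag{6}
$$
Thus $M_r(f)\to\nu(f)$ almost surely as $r\to0$.

**All test functions.** Choose a countable family of nonnegative functions in $C_c(D)$ such that every nonnegative $f\in C_c(D)$ is a uniform limit of members supported in a common compact set. Almost surely, the convergence holds for all members. The measures $M_r$ then have bounded mass on each compact set as $r\to0$. By approximation and linearity, the convergence holds for all $f\in C_c(D)$ simultaneously.

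Each $M_r$ is a measurable function of $A$, and hence so is the limit $\nu$. This proves Theorem B, and with it Theorem A. ∎

## 5. Two complements

Neither of these is needed for Theorem A. They concern [ALS, Remark 5.5], which indicates an extension to local sets with $\Phi_A$ bounded below.

**Proposition 3.** *In Theorem B, hypothesis (H1) can be weakened to: $h$ is bounded below and locally integrable on $D$.*

*Proof.* Lemma 1 used only the local integrability of $h$. Let $f\ge0$. Inequality (5) holds with $L=\sup\max(-h,0)$. As before, it gives $\int_{A_r}f\,dz\to0$. The integral in (5) converges by dominated convergence, since
$$
|S(x,v)|\le|x|\sqrt{2/(\pi v)}. \tag{7}
$$
So $\limsup_{r\to0}M_r(f)\le\nu(f)$, as in Section 4.

For the lower bound, fix $\varepsilon\in(0,1)$ and put $s=r^{1-\varepsilon}$. Comparing $D\setminus A$ with the disc of centre $z$ and radius $d(z,A)$ gives
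$$
\frac1{2\pi}\log\frac{d(z,A)}r-O(1)\le v_r(z)\le t_r(z)\qquad\text{whenever }d(z,A)\ge2r.
$$
Hence $c_r\sqrt{2/(\pi v_r)}$ is uniformly bounded on $K\setminus A_s$ for small $r$, and it tends to $1$ at every point of $K\setminus A$. By (7) and dominated convergence,
$$
\int_{K\setminus A_s}f\,c_rS(h,v_r)\,dz\longrightarrow\int fh\,dz .
$$
Use $S\le1$ on $A_s$, and apply Lemma 1 with $b=0$. This gives
$$
\nu(f)\le(1-\varepsilon)^{-1/2}\liminf M_s(f)\quad\text{along }s=e^{-(1-\varepsilon)n^2}.
$$
Inequality (6) also holds for this sequence, so the bound extends to all $s\to0$. Let $\varepsilon\to0$, and pass to all test functions as before. ∎

**Hypothesis (H3) cannot simply be dropped.** Fix $z_0\in D$. Let $P$ consist of $z_0$ and, for each large $j$, a finite $e^{-j^6}$-net of the disc of centre $z_0$ and radius $1/j$. Then $P$ is compact and countable, hence polar. So $A=\partial D\cup P$ is a local set with $\Phi_A=0$, and it satisfies (H1) and (H2) with $\nu=0$. But if $f\ge0$ equals $1$ near $z_0$, then at $r=e^{-j^6}$ we have $M_r(f)\ge\pi j/2$, which tends to infinity.
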